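\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmin}{\rho_{\mathrm{min}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[An elementary lower bound for the density of states]{An elementary
proof of the lower bound for the density of states of the Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Hislop and M\"uller that the
  density of states of the Anderson model on $\Z^d$ has a positive lower
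  bound when the single-site density has one. A single truncated plane wave
  shows that raising the potential on a cube of fixed size pushes an
  eigenvalue across a prescribed energy, whatever the potential is
  elsewhere. Two telescoping sums then yield the bound, with an explicit
  constant. The only spectral tool is the min-max principle for matrices.
\end{abstract}

\maketitle

Wegner argued in \cite{W} that the density of states $n(E)$ of the Anderson
model can neither diverge nor vanish inside the spectrum. His upper bound
became a standard ingredient in proofs of localization. The lower bound
matters for eigenvalue statistics, since $n(E)$ is the intensity of the
limiting Poisson process in Minami's theorem \cite{Min}. A lower bound that
survives the infinite-volume limit was proved by Hislop and M\"uller
\cite{HM}. They report a similar result in Jeske's unpublished thesis
\cite{J}, which we have not seen. The method was carried over to operators on
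$L^2(\R^d)$ by Dietlein, Gebert, Hislop, Klein and M\"uller \cite{DGHKM} in
the region of localization, and by Gebert \cite{G} without that restriction.

The proofs in \cite{HM, DGHKM, G} share one plan. The eigenvalue counting
function is smoothed and differentiated, and Wegner's change of variables
reduces the problem to comparing a low and a high potential on a cube of side
$\ell$. The cube is then decoupled from its surroundings by a boundary
condition. The error is shown to be of order $\ell^{d-1}$, by a rank estimate
on the lattice and by bounds on the spectral shift function in the continuum.
The main term is shown to be of order $\ell^d$, using a second
infinite-volume limit and the strict monotonicity of the unperturbed
integrated density of states.

The purpose of this note is to show that this comparison of volume and
surface is unnecessary. It suffices that \emph{one} eigenvalue crosses the
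energy $E$, and one approximate eigenfunction supported in the cube forces
such a crossing, by the Cauchy--Schwarz inequality. Thus nothing is
decoupled, there is no boundary error in the eigenvalue count, and the
unperturbed integrated density of states does not appear. We also work with
the counting function itself, so that smoothing, differentiation and Wegner's
coordinates are not needed. One explicit $\ell$ serves for all energies under
consideration, which removes the final covering argument of \cite{HM}.

We use the setting of \cite{HM}. The Anderson model is the random operator on
$\ell^2(\Z^d)$ given by
\begin{equation}
  \label{H}
  (H^{(\omega)}\varphi)(x) := (\mathcal{L}\varphi)(x) + \omega_x\varphi(x),
  \qquad (\mathcal{L}\varphi)(x) := \sum_{|y-x|=1}\varphi(y),
\end{equation}
where the $\omega_x$, $x\in\Z^d$, are independent real random variables with
a common distribution. For a finite cube $\Lambda\subset\Z^d$, the Dirichlet
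restriction $H_\Lambda^{(\omega)}$ is the matrix obtained by compressing
$H^{(\omega)}$ to $\ell^2(\Lambda)$ and adding to the diagonal entry at $x$
the number of neighbors of $x$ outside $\Lambda$. In particular,
$H_\Lambda^{(\omega)}\varphi = H^{(\omega)}\varphi$ if $\Lambda$ contains
$\supp\varphi$ and all its neighbors.

For a Hermitian matrix $A$, let $\nu(A)$ be the number of its eigenvalues in
$]-\infty,0]$, counted with multiplicity. The min-max principle states that
\begin{equation}
  \label{minmax}
  \nu(A) = \max\bigl\{\dim U : U \text{ a subspace with }
  \langle u,Au\rangle\le 0 \text{ for all } u\in U\bigr\}.
\end{equation}
The \emph{integrated density of states} $N$ is given, at each of its
continuity points $E$, by the almost sure and non-random limit of
$|\Lambda|^{-1}\nu(H_\Lambda^{(\omega)}-E)$ along expanding cubes
\cite{CL, PF}. These ratios lie in $[0,1]$, so at such points
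\begin{equation}
  \label{Ndef}
  N(E) = \lim_{\Lambda\uparrow\Z^d}\frac{1}{|\Lambda|}\,
  \EE\bigl[\nu(H_\Lambda-E)\bigr].
\end{equation}
When $N$ is absolutely continuous, its derivative $n:=N'$ is the
\emph{density of states}. The following is \cite[Theorem~1]{HM}, with an
explicit constant.

\begin{theorem}
  \label{main}
  Suppose that $\omega_0$ has a Lebesgue density $\rho$ with
  \begin{equation}
    \label{rho-below}
    \rmin := \essinf_{w\in[W_-,W_+]}\rho(w) > 0
  \end{equation}
  for some real numbers $W_-<W_+$, and that $N$ is absolutely continuous.
  Let $0<\delta\le (W_+-W_-)/2$ and
  $\ell := 4+\lfloor 16d^2/\delta^2\rfloor$. Then
  \begin{equation}
    \label{main-eq}
    n(E) \ge C_\delta := \frac{2}{3\delta\ell^d}
    \Bigl(\frac{\delta\rmin}{2}\Bigr)^{\ell^d} > 0
  \end{equation}
  for Lebesgue-almost every $E\in[-2d+W_-+\delta,\,2d+W_+-\delta]$.
\end{theorem}

\begin{remark}
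  The form of $\mathcal{L}$ enters only in Step~2 of the proof. For any
  self-adjoint, translation-invariant $H_0$ of finite range, truncated plane
  waves are approximate eigenfunctions with relative error $O(\ell^{-1/2})$,
  uniformly in the wave vector. So the proof also gives \eqref{main-eq}
  almost everywhere on $\sigma(H_0)+[W_-+\delta,W_+-\delta]$ when $H_0$
  replaces $\mathcal{L}$, with $\ell$ depending on $\delta$ and $H_0$. We
  make no claim for hopping of infinite range.
\end{remark}

\noindent
As in \cite{HM}, both $\rho$ and its support may be unbounded. Since the
almost sure spectrum is $\Sigma=[-2d,2d]+\supp\rho$, see \cite{CL, PF},
letting $\delta\downarrow0$ recovers the corollary stated in \cite{HM}.

\begin{corollary}
  If, in addition to the hypotheses of Theorem~\ref{main}, $\rho$ vanishes
  almost everywhere outside $[W_-,W_+]$, then $n>0$ almost everywhere on
  $\Sigma$.
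\end{corollary}

\begin{remark}
  The decoupling error was the obstacle to a continuum version of \cite{HM},
  and its control is the main work in \cite{DGHKM, G}. The proof below avoids
  it in that setting too. Consider $H_0+\sum_{k\in\Z^d}\omega_k u(\cdot-k)$
  on $L^2(\R^d)$, where $H_0=-\Delta+V_0$ with $V_0$ real, bounded and
  $\Z^d$-periodic. Assume that $u\ge0$ and $\rho$ are bounded and compactly
  supported, that \eqref{rho-below} holds, and that $S:=\sum_k u(\cdot-k)$
  satisfies $0<c_-\le S\le c_+$. Then $n$ is essentially bounded away from
  zero near every $E_0\in\sigma(H_0+wS)$ with $W_-<w<W_+$.

  To see this, take $b>0$ with $[w-2b,w+2b]\subset[W_-,W_+]$. Weyl's
  criterion provides $\varphi\in C_c^\infty(\R^d)$ with
  $\|(H_0+wS-E)\varphi\|<c_-b\|\varphi\|$ for all $E$ near $E_0$. Let $P$ be
  multiplication by the indicator function of $\supp\varphi$, and let
  $\Gamma$ be a lattice cube containing every $k$ for which
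  $\supp u(\cdot-k)$ meets $\supp\varphi$. Then
  $\sum_{k\in\Gamma}u(\cdot-k)\ge c_-P$. Step~1 holds verbatim if $A$ is
  bounded below with compact resolvent and $\varphi$ is in its domain. Used
  with $c_-b$ in place of $b$, it gives \eqref{jump} whenever $\supp\varphi$
  lies inside the open Dirichlet box $\Lambda$. Steps~3 and~4 now apply to
  $(1+o(1))|\Lambda|/|\Gamma|$ disjoint translates of $\Gamma$. The final
  constant is divided by $c_+$, because lowering the couplings by
  $\varepsilon$ lowers the operator by at most $c_+\varepsilon$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
  We keep Wegner's idea \cite{W} of trading a shift of the energy for a shift
  of the potential, and the partition into cubes of fixed size from
  \cite{HM}. Steps~3 and~4 adapt a monotonicity and telescoping device known
  from upper Wegner estimates \cite{St, HKNSV, NTTV}. The decoupling argument
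  is replaced by Steps~1 and~2, where the trial function is the usual Weyl
  sequence. In the language of percolation, these two steps show that every
  cube is pivotal. Local configurations that force different eigenvalue
  counts for every exterior also appear in \cite{Su}, in a lower bound for a
  variance.

  \medskip\noindent
  \textbf{1.}\quad
  Let $A$ be a Hermitian matrix, $P$ an orthogonal projection and $b>0$.
  Suppose that some vector $\varphi$ satisfies
  \begin{equation}
    \label{quasi}
    P\varphi=\varphi,\qquad PA\varphi=A\varphi,\qquad
    \|A\varphi\|<b\|\varphi\|.
  \end{equation}
  We claim that
  \begin{equation}
    \label{cross}
    \nu(A-bP)\ge\nu(A+bP)+1.
  \end{equation}
  Let $U$ be a subspace of dimension $\nu(A+bP)$ on which the quadratic form
  of $A+bP$ is nonpositive. By \eqref{quasi} this form is positive at
  $\varphi$, so $\varphi\notin U$. Let $v=u+\psi$ with $u\in U$ and
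  $\psi\in\C\varphi$. Then $A\psi=PA\psi$ and $\psi=Pv-Pu$, whence
  \begin{align*}
    \langle v,Av\rangle-\langle u,Au\rangle
    &= \re\langle A\psi,v+u\rangle = \re\langle A\psi,Pv+Pu\rangle\\
    &\le b\,\|Pv-Pu\|\,\|Pv+Pu\| \le b\|Pv\|^2+b\|Pu\|^2.
  \end{align*}
  The last inequality is $st\le(s^2+t^2)/2$ combined with the parallelogram
  law. After rearranging,
  \[
    \langle v,(A-bP)v\rangle\le\langle u,(A+bP)u\rangle\le0.
  \]
  So the form of $A-bP$ is nonpositive on $U+\C\varphi$, and \eqref{minmax}
  gives \eqref{cross}.

  \medskip\noindent
  \textbf{2.}\quad
  Fix $E\in[-2d+W_-+\delta,\,2d+W_+-\delta]$ and set $b:=\delta/2$. We can
  write $E=2d\cos\theta+w$ with $\theta\in\R$ and
  $[w-2b,w+2b]\subset[W_-,W_+]$. For a cube $\Lambda$, put
  \[
    F(\omega):=\nu\bigl(H_\Lambda^{(\omega)}-E\bigr),
    \qquad\omega\in\R^\Lambda.
  \]
  This bounded Borel function is nonincreasing in each coordinate, by
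  \eqref{minmax}. Let $\Gamma\subset\Lambda$ be a cube with $\ell^d$ sites
  and $\one_\Gamma$ its indicator function. Freeze the coordinates outside
  $\Gamma$ at arbitrary real values, and write $g\colon\R^\Gamma\to\Z$ for
  $F$ as a function of the remaining ones. We claim that
  \begin{equation}
    \label{jump}
    g\bigl((w-b)\one_\Gamma\bigr)\ge g\bigl((w+b)\one_\Gamma\bigr)+1.
  \end{equation}
  This is \eqref{cross} with $P$ the projection onto $\ell^2(\Gamma)$ and
  $A:=H_\Lambda^{(\omega)}-E$, where $\omega$ equals $w$ on $\Gamma$ and has
  the frozen values elsewhere. So we only have to verify \eqref{quasi}.

  Choose the origin so that $\Gamma=\{1,\dots,\ell\}^d$. Let
  $\varphi(x):=\mathrm{e}^{\mathrm{i}\theta(x_1+\dots+x_d)}$ on
  $\{2,\dots,\ell-1\}^d$ and $\varphi(x):=0$ elsewhere. With $e_1,\dots,e_d$
  the unit vectors of $\Z^d$, we have
  \[
    A\varphi=r_1+\dots+r_d,\qquad
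    r_m(x):=\varphi(x+e_m)+\varphi(x-e_m)-2\cos\theta\,\varphi(x).
  \]
  Both $\varphi$ and $A\varphi$ are supported in $\Gamma$. On a line parallel
  to $e_m$ that meets $\supp\varphi$, the function $r_m$ has modulus one at
  the four sites with $x_m\in\{1,2,\ell-1,\ell\}$ and vanishes elsewhere,
  while $\varphi$ has modulus one at $\ell-2$ sites. On all other lines
  parallel to $e_m$, both vanish. Hence
  $\|A\varphi\|\le 2d(\ell-2)^{-1/2}\|\varphi\|<b\|\varphi\|$ by the choice
  of $\ell$. This proves \eqref{jump}.

  \medskip\noindent
  \textbf{3.}\quad
  We now average over $\omega_\Gamma:=(\omega_x)_{x\in\Gamma}$. Let $K$ be a
  positive integer, $\varepsilon:=3b/K$, and
  \[
    Q_k:=[w-2b+k\varepsilon,\;w-b+k\varepsilon]^\Gamma
    \subset[W_-,W_+]^\Gamma,\qquad k=0,\dots,K.
  \]
  The difference $g(\omega_\Gamma-\varepsilon\one_\Gamma)-g(\omega_\Gamma)$
  is nonnegative. Keeping only the event $\omega_\Gamma\in Q_k$, and using
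  \eqref{rho-below} and $Q_k-\varepsilon\one_\Gamma=Q_{k-1}$, we obtain
  \[
    \EE\bigl[g(\omega_\Gamma-\varepsilon\one_\Gamma)-g(\omega_\Gamma)\bigr]
    \ge\rmin^{\ell^d}\biggl(\int_{Q_{k-1}}g(y)\,\dd y
    -\int_{Q_k}g(y)\,\dd y\biggr)
  \]
  for $k=1,\dots,K$. The sum of the right-hand sides over $k$ telescopes. The
  cubes $Q_0=[w-2b,w-b]^\Gamma$ and $Q_K=[w+b,w+2b]^\Gamma$ have volume
  $b^{\ell^d}$, and $\min_{Q_0}g\ge\max_{Q_K}g+1$ by \eqref{jump} and
  monotonicity. Therefore
  \begin{equation}
    \label{onecube}
    \EE\bigl[g(\omega_\Gamma-\varepsilon\one_\Gamma)-g(\omega_\Gamma)\bigr]
    \ge\frac{(b\rmin)^{\ell^d}}{K}=C_\delta\,\varepsilon\,\ell^d,
  \end{equation}
  whatever the frozen values are.

  \medskip\noindent
  \textbf{4.}\quad
  Let $\Lambda$ be a disjoint union of cubes $\Gamma_1,\dots,\Gamma_J$ with
  $\ell^d$ sites each. We lower the potential by $\varepsilon$ on one cube at
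  a time, setting $\omega^0:=\omega$ and
  $\omega^j:=\omega^{j-1}-\varepsilon\one_{\Gamma_j}$. At the end,
  $F(\omega^J)=\nu(H_\Lambda^{(\omega)}-E-\varepsilon)$. The configuration
  $\omega^{j-1}$ agrees with $\omega$ on $\Gamma_j$, and its other
  coordinates are independent of $\omega_{\Gamma_j}$. Conditioning on them
  and applying \eqref{onecube} with $\Gamma=\Gamma_j$, we get
  \[
    \EE\bigl[\nu(H_\Lambda-E-\varepsilon)-\nu(H_\Lambda-E)\bigr]
    =\sum_{j=1}^J\EE\bigl[F(\omega^j)-F(\omega^{j-1})\bigr]
    \ge C_\delta\,\varepsilon\,|\Lambda|.
  \]
  Since $N$ is continuous, \eqref{Ndef} yields
  $N(E+\varepsilon)-N(E)\ge C_\delta\,\varepsilon$. Dividing by
  $\varepsilon=3b/K$ and letting $K\to\infty$ gives $n(E)\ge C_\delta$
  whenever $N$ is differentiable at $E$, and hence for almost every $E$ in
  the stated interval.
\end{proof}

\end{document}
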